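# On cyclic models of Calabi–Yau algebras in positive characteristic

Claude

*Autonomous unpublished manuscript*

1. Introduction
2. Darboux theorem over an arbitrary field
3. The $p$-th power of the top class
4. Poincaré duality groups
5. Applications

**Abstract.** By a theorem of Kontsevich and Soibelman, a proper Calabi–Yau algebra over a field of characteristic zero has a cyclic $A_\infty$-model. We show that this fails in every characteristic $p>0$ and in every dimension $d\ge2$, already for cochains on closed manifolds. For $d=2$ every oriented surface of genus at least two is a counterexample, for all $p$ at once. The obstruction is a class in the Connes–Tsygan bicomplex which is detected by the Steenrod operation $P^0$. We also give a criterion, valid over any field, for a Calabi–Yau structure to come from an alternating cyclic pairing. As applications, we show that Van den Bergh's superpotential theorem fails for Iwasawa algebras, and that Fukaya categories over $\mathbb F_p$ need not have cyclic models.

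## 1. Introduction

**1.1.** We begin with the definition of cyclic homology. Let $k$ be a field and $A$ a $\mathbb Z$-graded $A_\infty$-algebra over $k$, with operations $m_n:A[1]^{\otimes n}\to A[1]$, $n\ge1$. Unless the contrary is stated, $H(A)$ has a unit. Put
$$BA=\bigoplus_{\ell\ge1}A[1]^{\otimes\ell}.$$
We call $a_1\otimes\dots\otimes a_\ell$ a *word of length* $\ell$. The space $BA$ carries the bar differential $b'$, the Hochschild differential $b$, the cyclic shift $\lambda$ (with the Koszul sign), and the norm $N$, which is $1+\lambda+\dots+\lambda^{\ell-1}$ in length $\ell$. One has
$$b(1-\lambda)=(1-\lambda)b',\qquad b'N=Nb. \tag{1}$$
The Connes–Tsygan bicomplex is
$$CC(A):\qquad (BA,b)\xleftarrow{\ 1-\lambda\ }(BA,b')\xleftarrow{\ N\ }(BA,b)\xleftarrow{\ 1-\lambda\ }\cdots \tag{2}$$
Its columns are numbered $j=0,1,2,\dots$. A word of length $\ell$ in column $j$ has homological degree $\ell-1+j-\sum|a_i|$. The homology of the direct sum total complex is $HC_\bullet(A)$. For $a\in H^n(A)$ we denote by $[a]\in HC_{-n}(A)$ the class of the one-letter word $a$ in column $0$.

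We use the following standard facts, which hold in any characteristic ([L], [Q], [H]).

(i) The bicomplex is defined also without a unit, and it depends only on the bar coalgebra. An $A_\infty$-morphism therefore induces a map of bicomplexes which *preserves the columns*. An $A_\infty$-quasiisomorphism induces a quasiisomorphism.

(ii) The complex $(BA,b')$ is acyclic. Column $0$, as well as the subcomplex formed by the first two columns, computes $HH_\bullet(A)$. Connes' operator $B:HC_n\to HH_{n+1}$ is induced, up to sign, by the map $N$ from column $0$ to column $1$.

(iii) If $A=k\oplus\bar A$ is augmented, then $HC_\bullet(A)=HC_\bullet(k)\oplus HC_\bullet(\bar A)$.

(iv) For a unital dg algebra, the total complex of (2) computes the homotopy orbits $HH(A)_{hS^1}$ of the circle action on the Hochschild complex.

**1.2.** There are two ways to say that $A$ satisfies Poincaré duality.

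**Definition.** A *trace* of degree $d$ is a linear function $\varphi$ on $HC_{-d}(A)$. It is *strict* if it is represented by a cocycle which vanishes on all columns $j>0$. It is a *Calabi–Yau structure* of dimension $d$ if $H(A)$ is finite-dimensional and the pairing $\varphi([ab])$ on $H(A)$ is nondegenerate.

**Definition.** A *cyclic pairing* is a homogeneous linear function $\omega$ on $A[1]^{\otimes2}$, extended by zero to $BA$, such that
$$\omega\circ N=0,\qquad \omega\circ b'=0. \tag{3}$$
It is *alternating* if $\omega=\alpha\circ(1-\lambda)$ for some bilinear $\alpha$. A *cyclic model* of $A$ is an $A_\infty$-algebra quasiisomorphic to $A$, together with a cyclic pairing which is nondegenerate on cohomology.

The first equation in (3) is graded antisymmetry. The second is then the usual condition that $\omega(m_n(a_1,\dots,a_n),a_{n+1})$ be cyclically invariant for all $n$. We do not require a cyclic model to be finite-dimensional or strictly unital.

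If $\operatorname{char}k\neq2$, every cyclic pairing is alternating: take $\alpha=\omega/2$. The same is true if $\omega$ pairs elements with $|a|+|b|=d$ odd: take for $\alpha$ the part of $\omega$ with $|a|<|b|$.

**1.2.1. Lemma.** *A cyclic pairing $\omega$ determines a strict trace $\varphi_\omega$ such that $\varphi_\omega([m_2(a,b)])=\omega(a,b)$ for all cocycles $a,b$.*

*Proof.* By (3) and (ii), we have $\omega=\psi\circ b'$ for a linear function $\psi$ on $BA$. Place $\psi\circ N$ in column $0$. It vanishes on the image of $1-\lambda$, and
$$\psi Nb=\psi b'N=\omega N=0.$$
So it is a cocycle. Another choice of $\psi$ differs by some $\chi\circ b'$, and this changes $\psi N$ by the coboundary $(\chi N)b$. For cocycles $a,b$ we have $b'(a\otimes b)=m_2(a,b)$, and $N=1$ in length one. $\blacksquare$

Thus a cyclic model gives a Calabi–Yau structure. We say that this structure *comes from* the model.

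**1.3.** In characteristic zero the converse holds.

**Theorem** (Kontsevich–Soibelman [KS, §10]; see also [CL]). *If $\operatorname{char}k=0$, every Calabi–Yau structure comes from a cyclic model on $H(A)$.*

This matters because geometry produces Calabi–Yau structures over any field (see [Ga] for Fukaya categories), while potentials and many explicit formulas need a cyclic pairing (see [GGW] for a recent example). Fukaya's construction of cyclic $A_\infty$-algebras [F] uses real coefficients. Van den Bergh's theorem that complete 3-Calabi–Yau algebras are given by superpotentials [V] is also proved in characteristic zero.

The proof of the Kontsevich–Soibelman theorem uses the exactness of the rows of (2). In characteristic $p$ they fail to be exact in lengths divisible by $p$. The problem is whether the theorem survives, at least in the weak form that *some* cyclic model exists. We show that it does not.

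**1.4. Main results**

**Theorem 1.** *Let $k$ be a field of characteristic $p>0$, and let $G$ be a pro-$p$ Poincaré duality group of dimension $d\ge2$ in which every element $g\ne1$ has infinitely many conjugates. Then the algebra $C^\bullet(G;k)$ of continuous cochains has a Calabi–Yau structure of dimension $d$, but it has no cyclic model.*

*For every $p$ and every $d\ge2$, such an algebra is quasiisomorphic to $C^\bullet(M;k)$ for a closed oriented $d$-manifold $M$.*

Cochains on a closed oriented manifold have a canonical Calabi–Yau structure, recalled in 3.3. For this particular structure no hypothesis on the fundamental group is needed.

**Theorem 2.** *Let $\operatorname{char}k=p>0$, and let $M$ be any closed connected oriented manifold of dimension $d\ge2$. The canonical Calabi–Yau structure on $C^\bullet(M;k)$ does not come from a cyclic model.*

What remains true over an arbitrary field is the following criterion. The complex $T_\natural$ of cyclic words and the map $\nu$ are defined in 2.1.

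**Theorem 3.** *Let $A$ be a finite-dimensional minimal $A_\infty$-algebra over any field. A Calabi–Yau structure on $A$ comes from a cyclic model with an alternating pairing if and only if it lies in the image of*
$$\nu:H(T_\natural)\to HC_\bullet(A)^*.$$
*In this case the model can be chosen minimal.*

Theorem 3 leaves out non-alternating pairings, which occur only for $p=2$ and even $d$. Theorems 1 and 2 cover all pairings.

**1.5.** Menichi [Me] showed that over $\mathbb F_2$ the string topology BV algebra of $S^2$ differs from the one defined by the Frobenius algebra $H^\bullet(S^2)$. Poirier and Tradler [PT] recovered it from a homotopy inner product with higher terms. Theorem 2 is a phenomenon of the same kind for all manifolds and all primes. But $C^\bullet(S^2;\mathbb F_2)$ is formal, so it does have a cyclic model, and that example does not decide the existence problem.

The closest predecessor of Theorem 1 is the work of Davison [D]. He showed that the (uncompleted) group algebras of hyperbolic 3-manifolds are not superpotential algebras. We borrow from him the idea of using a trivial centre to make the Calabi–Yau structure unique. In characteristic zero his obstruction disappears after completion, by [V]. The obstruction used here survives completion, and it is related to Kaledin's noncommutative Cartier map [Ka]. The normal form argument in Section 2 is that of [KS] and [V], arranged so that no denominators occur.

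## 2. Darboux theorem over an arbitrary field

**2.1.** In this section $A$ is finite-dimensional and $m_1=0$. Put $V=A[1]^*$. The graded dual of $BA$ is the completed tensor algebra without unit
$$T=\prod_{\ell\ge1}V^{\otimes\ell},$$
the product being taken in each degree. It has a derivation $\partial$, equal on homogeneous elements to $\psi\mapsto\pm\psi\circ b'$. This derivation strictly increases length. Minimal $A_\infty$-structures on the space $A$ correspond to such differentials, and $A_\infty$-isomorphisms correspond to continuous automorphisms of $T$ which intertwine them.

Let $[T,T]$ be the closed span of the graded commutators. It is graded by length. In length $\ell$ it equals $[V^{\otimes(\ell-1)},V]$, and it consists of the functions of the form $\alpha\circ(1-\lambda)$. It is preserved by $\partial$ and by all continuous automorphisms. Put $T_\natural=T/[T,T]$.

If $\partial\psi\in[T,T]$, then $\psi\circ N$ is a cocycle in column $0$, by the computation in 1.2.1. It vanishes for $\psi\in[T,T]$, and it is a coboundary for $\psi\in\partial T$. We obtain a map
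$$\nu:H(T_\natural)\to HC_\bullet(A)^*,\qquad \psi\mapsto\psi\circ N. \tag{4}$$
In characteristic zero the rows of (2) are exact and $\nu$ is bijective. So Theorem 3 contains Theorem 1.3.

**2.2. Lemma.** *Let $w\in[T,T]$ be homogeneous, and suppose that its quadratic part $\omega$ is nondegenerate. Then there is a continuous automorphism $\Theta$ of the graded algebra $T$, with linear part the identity, such that $\Theta(w)=\omega$.*

*Proof.* Choose a homogeneous basis $v_i$ of $V$ and write $\omega=\sum\omega^{ij}v_iv_j$. Since $\omega\in[T,T]$, we have $\omega^{ji}=-(-1)^{|v_i||v_j|}\omega^{ij}$. Hence for any derivation $\xi$ of degree zero
$$\xi(\omega)=\sum_{i,j}\omega^{ij}\,[\xi(v_i),v_j]. \tag{5}$$

Suppose that $w=\omega+w_\ell+(\text{longer terms})$, with $\ell\ge3$. Then $w_\ell=\sum_j[u_j,v_j]$ for some $u_j\in V^{\otimes(\ell-1)}$. The matrix $(\omega^{ij})$ is invertible. By (5), we can choose $\xi(v_i)\in V^{\otimes(\ell-1)}$ so that $\xi(\omega)=w_\ell$.

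The substitution $v_i\mapsto v_i-\xi(v_i)$ is an automorphism. Since $2\ell-2>\ell$, it takes $w$ to $\omega$ plus terms of length $>\ell$. The result lies again in $[T,T]$. We repeat this for $\ell=3,4,\dots$, and the compositions converge. $\blacksquare$

**2.3. Proof of Theorem 3.** Let $\varphi=\nu(\psi)$ be a Calabi–Yau structure. The element $w=\psi\circ b'$ lies in $[T,T]$, and $\partial w=0$. Its quadratic part is
$$\omega(a,b)=\psi(m_2(a,b))=\varphi([m_2(a,b)]),$$
which is nondegenerate. Take $\Theta$ from Lemma 2.2. The differential $\Theta\partial\Theta^{-1}$ defines a minimal algebra isomorphic to $A$, and it annihilates $\Theta(w)=\omega$. So $\omega$ is an alternating cyclic pairing on this algebra. The trace $\varphi_\omega$ is represented by $\Theta(\psi)\circ N$, so it corresponds to $\varphi$.

Conversely, let $(A',\omega)$ be a cyclic model with $\omega=\alpha\circ(1-\lambda)=\psi'\circ b'$, and let $f:A\to A'$ be a quasiisomorphism. Denote by $f_0$ and $f_1$ the maps induced on the even and on the odd columns. Put $\psi=\psi'\circ f_1$. Then
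$$\psi b'=\alpha(1-\lambda)f_1=(\alpha f_0)(1-\lambda)\in[T,T],\qquad \psi N=(\psi'N)f_0 .$$
Hence $f^*\varphi_\omega=\nu(\psi)$. $\blacksquare$

**2.4. Corollary.** *Let $\chi$ be a linear function on $HH_{1-d}(A)$ such that $\chi\circ B$ is a Calabi–Yau structure. Then $A$ has a cyclic model.*

*Proof.* Represent $\chi$ by a cocycle $(\chi_0,\chi_1)$ on the first two columns. Then $\chi_1b'=\pm\chi_0(1-\lambda)\in[T,T]$. By (ii), $\chi\circ B=\pm\nu(\chi_1)$. Now apply Theorem 3. $\blacksquare$

## 3. The $p$-th power of the top class

**3.1.** From now on $\operatorname{char}k=p>0$. Let $E$ be a unital dg algebra with $H^0(E)=k$ and with cohomology in degrees $0,\dots,d$, where $d\ge2$. Fix a strictly unital minimal model $A\to E$, and an element $x\ne0$ of $A^d=H^d(E)$.

For $n\geq2$ the element $m_n(x,\dots,x)$ has degree $nd+2-n>d$, so it vanishes. Therefore
$$S=k\oplus kx,\qquad x^2=0,$$
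is a subalgebra of $A$ without higher operations.

The word $x^{\otimes p}$ is annihilated by $b$ and $b'$. The shift $\lambda$ multiplies it by $(-1)^{(d-1)(p-1)}$, which equals $1$ in $k$. So it is annihilated by $1-\lambda$ and by $N$ as well, and it is a cycle in every column of (2).

**Definition.** We denote by $z(x)\in HC_{-d}(E)$ the class of the word $x^{\otimes p}$ placed in the column
$$j=(p-1)(d-1). \tag{6}$$

The homological degree is indeed $p-1+j-pd=-d$.

**3.1.1. Lemma.** *Let $A'$ be any $A_\infty$-algebra quasiisomorphic to $E$. Every strict trace on $A'$ vanishes on $z(x)$.*

*Proof.* Choose an $A_\infty$-quasiisomorphism $A\to A'$. By (i), the image of $z(x)$ is represented by a cycle lying in column (6). This column is not column $0$, since $d\ge2$. $\blacksquare$

**3.2.** Now let $E$ be the algebra of cochains on a space, or of continuous cochains on a profinite group. In both cases $E$ is an $E_\infty$-algebra. We need three known results.

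(a) For an $E_\infty$-algebra $R$ one has $HH(R)\simeq R\otimes S^1$, compatibly with the circle actions ([MSV], [NS, §IV.2]). The map from $S^1$ to a point gives
$$\varepsilon:HH(R)_{hS^1}\to R,\qquad \varepsilon([a])=a .$$

(b) Let $R$ be any associative dg algebra. The $0$-simplices of the $p$-fold edgewise subdivision of its cyclic bar construction give a natural $\mathbb Z/p$-equivariant map $R^{\otimes p}\to HH(R)$. Hence there is a natural map
$$\pi:(R^{\otimes p})_{h\mathbb Z/p}\to HH(R)_{hS^1}.$$
If $R$ is an $E_\infty$-algebra, the first map is induced by the inclusion $\mathbb Z/p\subset S^1$ ([NS, §III.3, §IV.2]). Consequently $\varepsilon\circ\pi$ is the multiplication $(R^{\otimes p})_{h\mathbb Z/p}\to R$.

(c) This multiplication defines the Steenrod operations [M]. Let $e_i$ be the standard generator of $H_i(\mathbb Z/p;\mathbb F_p)$, and let $x\in H^d(R)$. Then $e_{(p-1)d}\otimes x^{\otimes p}$ is sent to a nonzero multiple of $P^0x$ (of $Sq^0x$, if $p=2$). For cochains on a space, $P^0$ is the identity on classes defined over $\mathbb F_p$. The same holds for a profinite group, whose cochains are the direct limit of the cochains on its finite quotients.

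**Proposition.** *Let $E$ be such a cochain algebra, satisfying the assumptions of 3.1, and let $x$ be defined over $\mathbb F_p$. Then*
$$\varepsilon(z(x))=c\,x,\qquad c\in k,\quad c\ne0. \tag{7}$$

*Proof.* Give $x\in S$ weight one. The cyclic bar construction of $S$ is graded by weight, and the map $\pi$ preserves this grading. So the class
$$y=\pi\bigl(e_{(p-1)d}\otimes x^{\otimes p}\bigr)\in HC_{-d}(S)$$
has weight $p$.

By (iii), the weight $p$ part of $HC_\bullet(S)$ is computed by the words of length $p$ in $CC(kx)$. There is one such word in each column, and all differentials vanish on it. Thus in degree $-d$ this part is spanned by the word $x^{\otimes p}$ in column (6).

Apply the morphism $S\to A\to E$. The image of $y$ in $HC_{-d}(E)$ is $c'z(x)$ for some $c'\in k$. By the naturality of $\pi$, this image is also the class $\pi(e_{(p-1)d}\otimes x^{\otimes p})$ computed in $E$. By (b) and (c),
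$$c'\,\varepsilon(z(x))=c''x,\qquad c''\ne0 .$$
Since $x\neq0$, we get $c'\ne0$, and (7) follows. $\blacksquare$

**3.3. Proof of Theorem 2.** The canonical Calabi–Yau structure on $E=C^\bullet(M;k)$ is the restriction to constant loops followed by integration:
$$\varphi_M=\int_M\circ\ \varepsilon. \tag{8}$$
It is nondegenerate by Poincaré duality. Let $x$ be the class with $\int_Mx=1$. By (7), $\varphi_M(z(x))=c\ne0$. By Lemma 3.1.1, the trace $\varphi_M$ is not strict on any model of $E$. By Lemma 1.2.1, it does not come from a cyclic model. $\blacksquare$

*Remark.* Theorem 2 does not exclude other Calabi–Yau structures. For a sphere, the classes $z(x)$ and $[x]$ are linearly independent, and there is a strict trace which is nonzero on $[x]$. In the next section we find algebras for which these two classes are proportional.

## 4. Poincaré duality groups

**4.1.** Let $G$ be a pro-$p$ group, and let $\mathcal C$ be the coalgebra of locally constant functions $G\to k$. We regard $\mathcal C$ as a $G$-module by conjugation. Let $E=C^\bullet(G;k)$ be the algebra of normalized continuous cochains. The following lemma is a special case of the comparison between the Hochschild homology of a coalgebra and that of its cobar construction [JM].

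**Lemma.** $HH_{-n}(E)\simeq H^n(G;\mathcal C)$.

*Proof.* Let $\bar{\mathcal C}$ be the space of functions vanishing at $1$. Then $E^n=\bar{\mathcal C}^{\otimes n}$, and $E$ is the cobar construction of $\mathcal C$. The augmentation ideal of the group algebra of a finite $p$-group is nilpotent, so $\mathcal C$ is conilpotent.

As a graded algebra, $E$ is the tensor algebra on $W=\bar{\mathcal C}[-1]$. So there is an exact sequence of dg bimodules
$$0\to E\otimes W\otimes E\to E\otimes E\to E\to0 .$$
The coradical filtration of $\mathcal C$ shows that the left term is semi-free. Hence the cone of the first map, which is $E\otimes\mathcal C\otimes E$ with the twisted differential, is a semi-free resolution of $E$.

Therefore $HH_\bullet(E)$ is computed by $E\otimes\mathcal C$. This is the complex of normalized locally constant functions $f(g_1,\dots,g_n;g_0)$, with the differential dual to the Hochschild differential of the group algebra. The change of variable $g=g_0g_1\cdots g_n$ identifies it with $C^\bullet(G;\mathcal C)$. $\blacksquare$

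**4.2.** The next lemma computes the centre of the completed group algebra; cf. Ardakov [Ar].

**Lemma.** *Suppose that every $g\neq1$ in $G$ has infinitely many conjugates. Then every $G$-invariant linear function $\mu:\mathcal C\to k$ is a multiple of the evaluation at $1$.*

*Proof.* We write $\mu(U)$ for the value of $\mu$ on the characteristic function of a set $U$. Let $H$ be an open normal subgroup and $U\ne H$ a coset of $H$. It is enough to show that $\mu(U)=0$.

Let $H'\subset H$ be another open normal subgroup of $G$. The group $H$ acts by conjugation on the finite set $U/H'$. The cardinalities of its orbits are powers of $p$. So $\mu(U)=\mu(U_{H'})$, where $U_{H'}$ is the union of the fixed cosets.

The compact sets $U_{H'}$ decrease with $H'$. An element of their intersection commutes with $H$, so it has finitely many conjugates. It also differs from $1$. Hence the intersection is empty, and so is $U_{H'}$ for some $H'$. $\blacksquare$

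**4.3.** Let $G$ be a pro-$p$ Poincaré duality group of dimension $d$. We recall from [S, I.4.5] that the algebra $H^\bullet(G;\mathbb F_p)$ is finite-dimensional and satisfies Poincaré duality in degree $d$. Moreover, for every discrete $\mathbb F_p[G]$-module $L$,
$$H^n(G;L)=0\quad(n>d),\qquad H^d(G;L)^*\simeq\operatorname{Hom}_G(L,\mathbb F_p). \tag{9}$$
Let $x$ be a generator of $H^d(G;\mathbb F_p)$.

**Theorem.** *Let $G$ be as in Theorem 1 and $E=C^\bullet(G;k)$. Then $HC_{-d}(E)$ is one-dimensional, and*
$$z(x)=c\,[x]\neq0 . \tag{10}$$

*Proof.* By Lemma 4.1, Lemma 4.2 and (9), we have $HH_{-n}(E)=0$ for $n>d$, and $\dim HH_{-d}(E)=1$.

Filter the total complex of (2) by the subcomplexes formed by the first $2r$ columns. This filtration is exhaustive. In degree $-d$ its successive quotients have homology $HH_{-d-2i}(E)$, $i\ge0$, and only $i=0$ contributes. Hence $\dim HC_{-d}(E)\le1$.

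On the other hand, $\varepsilon([x])=x\ne0$. So $[x]$ is a basis of $HC_{-d}(E)$, and $\varepsilon$ is injective on this space. Now (10) follows from (7). $\blacksquare$

**4.4. Proof of Theorem 1.** The composition of $\varepsilon$ with an isomorphism $H^d(E)\simeq k$ is a Calabi–Yau structure, as in (8).

Let $\omega$ be a cyclic pairing on any model of $E$, pairing elements of total degree $d$. By Lemmas 1.2.1 and 3.1.1, we have $\varphi_\omega(z(x))=0$. By (10), $\varphi_\omega([x])=0$, and therefore
$$\omega(1,x)=0. \tag{11}$$
A homogeneous nondegenerate pairing on $H(E)$ must have total degree $d$ and must pair $1$ with $x$ nontrivially. So $E$ has no cyclic model. The manifolds are constructed in 5.1. $\blacksquare$

## 5. Applications

**5.1. Manifolds.** Let $M$ be a closed oriented aspherical manifold and $G$ the pro-$p$ completion of $\pi_1(M)$. Suppose that $G$ is a Poincaré duality group and that $H^\bullet(G;\mathbb F_p)\to H^\bullet(M;\mathbb F_p)$ is an isomorphism. Then $C^\bullet(G;k)$ and $C^\bullet(M;k)$ are quasiisomorphic dg algebras.

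*Example 1 ($d=2$).* Let $M$ be a surface of genus $g\ge2$. It is classical that both conditions hold for every $p$; here $G$ is a Demushkin group [S, I.4.5].

Suppose that $\gamma\ne1$ has finitely many conjugates. Choose an open normal subgroup $H$ which commutes with $\gamma$ and does not contain it. Let $M'\to M$ be the corresponding finite covering. Then $\gamma$ defines a nontrivial deck transformation of $M'$, which acts trivially on $H_1(M';\mathbb Z_p)=H^{\rm ab}$. Its Lefschetz number is $\chi(M')\ne0$. But it has no fixed points, which is a contradiction. So Theorem 1 applies.

*Example 2 ($d\ge3$).* Put $m=d-1$. The polynomial $t^m-3t+(-1)^m$ has no roots on the unit circle, and its companion matrix lies in $SL_m(\mathbb Z)$. Let $Q$ be a positive power of this matrix which is congruent to $1$ modulo $p^2$. Let $M$ be the mapping torus of $Q$ acting on the $m$-dimensional torus. Then
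$$\pi_1(M)=\mathbb Z^m\rtimes_Q\mathbb Z,\qquad G=\mathbb Z_p^m\rtimes_Q\mathbb Z_p .$$
The group $G$ is a torsion-free $p$-adic analytic pro-$p$ group of dimension $d$, hence a Poincaré duality group [S, I.4.5]. The Hochschild–Serre spectral sequences of the two extensions agree, so $H^\bullet(G;\mathbb F_p)\simeq H^\bullet(M;\mathbb F_p)$.

Suppose that $(v,n)\in G$ commutes with an open subgroup. Then $Q^n=\exp(n\log Q)=1$, so $n=0$. Next, $Q^{p^r}v=v$ for some $r$. Since no eigenvalue of $Q$ is a root of unity, $v=0$.

This completes the proof of Theorem 1.

A Frobenius algebra is its own cyclic model, so a formal cochain algebra of a closed oriented manifold has a cyclic model. This gives the first part of the next statement.

**Corollary.** *Let $M$ be a closed oriented surface of genus $g\ge2$.*

(i) *The dg algebra $C^\bullet(M;\mathbb F_p)$ is not formal for any prime $p$.*

(ii) *For no $n\geq1$ does $C^\bullet(M;\mathbb Z[1/n])$ have a torsion-free $A_\infty$-model with a cyclic pairing inducing Poincaré duality.*

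*Proof of* (ii). Reduce modulo a prime $p\nmid n$. A quasiisomorphism of torsion-free complexes remains a quasiisomorphism, and the equations (3) are preserved. This contradicts (11). $\blacksquare$

**5.2. Multiplication by a circle.** The hypothesis on conjugacy classes in Theorem 1 cannot be dropped.

**Proposition.** *Let $E$ be a dg algebra with a Calabi–Yau structure $\varphi$ over any field, and let $\Lambda[\xi]$ be the exterior algebra on a generator of degree $1$. Then $E\otimes\Lambda[\xi]$ has a cyclic model. In particular, $C^\bullet(M\times S^1;k)$ has a cyclic model for every closed oriented manifold $M$.*

*Proof.* The normalized Hochschild complex of $\Lambda[\xi]$ has zero differential, and $B(\xi)=1\otimes\xi$. Let $\tau$ be the coefficient of $1\otimes\xi$.

Under the Künneth isomorphism
$$HH(E\otimes\Lambda[\xi])=HH(E)\otimes HH(\Lambda[\xi])$$
the operator $B$ acts as a derivation [L, §4.3]. Regard $\varphi$ as a function on $HH(E)$. Then $\varphi B=0$, because $\varphi$ factors through cyclic homology. For $\chi=\varphi\otimes\tau$ we get, on Hochschild homology,
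$$\chi B=\pm\,\varphi\otimes\tau B .$$
So $\chi B$ takes the value $\pm\varphi([a])$ on $[a\otimes\xi]$ and the value $0$ on $[a\otimes1]$. It is therefore nondegenerate. Apply Corollary 2.4 to a minimal model. $\blacksquare$

**5.3. Superpotentials.** The cyclic derivatives $r_i=\partial W/\partial x_i$ of a potential $W$ satisfy
$$\sum_i[x_i,r_i]=0. \tag{12}$$
In characteristic $p$ the relation (12) is weaker than the existence of $W$, since it allows divided potentials such as $x^p/p$. We show that even this weaker form of Van den Bergh's theorem [V] fails.

Let $G$ be as in Theorem 1, with $d=3$. The completed group algebra $k[[G]]$ is Koszul dual to the 3-Calabi–Yau algebra $C^\bullet(G;k)$. One may take Example 2, or the principal congruence subgroup of level $p^2$ in $SL_2(\mathbb Z_p)$. In the latter group an element commuting with an open subgroup is scalar, and hence trivial.

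**Theorem.** *The algebra $k[[G]]$ has no presentation $k\langle\langle x_1,\dots,x_s\rangle\rangle/\overline{(r_1,\dots,r_s)}$ in which the $r_i$ have no constant or linear terms and satisfy* (12).

*Proof.* Choose a minimal model $\bar A$ of the positive-degree part of $E=C^\bullet(G;k)$, and put $A=k\oplus\bar A$. Let $T$ be the dual of $B\bar A$, and put $R=k\oplus T$. The generators of $R$ have degrees $0,-1,-2$, and those of degree $-2$ span $H^3(G;k)^*$. The bar construction of the cobar construction of the conilpotent coalgebra $\mathcal C$ is quasiisomorphic to $\mathcal C$. Hence $H^0(R)=k[[G]]$, and $H^i(R)=0$ for $i\ne0$.

Suppose that a presentation exists. Lifting the $x_i$, we identify $R^0$ with $k\langle\langle x_1,\dots,x_s\rangle\rangle$. Let $\mathfrak m$ be its maximal ideal. The $r_i$ generate the closed ideal $I=\partial R^{-1}$, which is nonzero because $H^2(G;k)\ne0$. Write $r_i=\partial y_i$ with $y_i\in R^{-1}$.

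Some $y_i$ has a nonzero linear part. Otherwise all $r_i$ would lie in $\mathfrak mI+I\mathfrak m$, which forces $I=0$. It follows that
$$w=\sum_i[x_i,y_i]$$
has a nonzero quadratic part. By (12), $w$ is a cocycle of degree $-1$, so $w=\partial\psi$ with $\psi\in T$ of degree $-2$. Since $\partial$ increases length, the linear part of $\psi$ is nonzero.

As $\partial\psi\in[T,T]$, the function $\psi\circ N$ is a strict trace on $\bar A$. It is nonzero on $[x]$, and it vanishes on $z(x)$. Both classes come from $HC_{-3}(\bar A)$, which is a direct summand of $HC_{-3}(E)$ by (iii). This contradicts (10). $\blacksquare$

**5.4. Fukaya categories.** The manifolds of Examples 1 and 2 are spin. By [Ab], the endomorphism $A_\infty$-algebra of the zero section in the Fukaya category of $T^*M$ is quasiisomorphic to $C^\bullet(M;k)$. A cyclic pairing on a category restricts to a cyclic pairing on each endomorphism algebra. Theorem 1 therefore gives the following.

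**Corollary.** *For every prime $p$ and every $d\ge2$ there is a closed $d$-manifold $M$ such that the $\mathbb Z$-graded Fukaya category of compact exact Lagrangians in $T^*M$, with coefficients in $\mathbb F_p$, is not quasiequivalent to a cyclic $A_\infty$-category. For $d=2$ one may take any closed oriented surface of genus at least two.*
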